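\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{font=\upshape}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Orb}{\mathcal{O}}
\newcommand{\DCAT}{\mathsf{D}}
\newcommand{\Dqc}{\mathsf{D}_{\mathrm{qc}}}
\newcommand{\Db}{\mathsf{D}^b_{\mathsf{Coh}}}
\newcommand{\QCOH}{\mathsf{QCoh}}
\newcommand{\RG}{\mathsf{R}\Gamma}
\newcommand{\ltensor}{\otimes^{\mathsf{L}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\COHO}[1]{\mathcal{H}^{#1}}
\newcommand{\Gb}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\spec}{Spec}
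\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\title[A short proof of Bondal--Orlov for stacks]{A short proof of the
  Bondal--Orlov criterion for Deligne--Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Let $F$ be a Fourier--Mukai functor between smooth, proper
  Deligne--Mumford stacks over a field of characteristic $0$. Hall and
  Priver, extending work of Bondal--Orlov and Lim--Polishchuk, showed
  that full faithfulness of $F$ can be tested on generalized closed
  points. We give a short proof of their theorem. It uses no moduli
  space, Kodaira--Spencer map or spanning class, and it works directly
  over the ground field. The main step is to take the trace of a
  commutator in the endomorphism ring of the image of the generic point.
\end{abstract}
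\maketitle

\section{Introduction}
Let $F$ be a Fourier--Mukai functor between smooth projective complex
varieties. Bondal and Orlov proved that skyscraper sheaves detect
whether $F$ is fully faithful (\cite[Thm.~1.1]{BO95}; see also
\cite[Thm.~5.1]{Bri99}). On a stack $X$, the role of points is played by
\emph{generalized points} $(x,\xi)$. Here $x\in |X|$ has residual gerbe
$i_x\colon \Gb_x\to X$, and $\xi$ is a simple object of $\QCOH(\Gb_x)$.
The corresponding skyscraper is $\kappa(x,\xi)=(i_x)_*\xi$, and
$(x,\xi)$ is called \emph{closed} if $x$ is. We give a short proof of the
following theorem of Hall and Priver \cite[Thm.~1]{HP24}.

\begin{maintheorem}\label{T:main}
  Let $k$ be a field of characteristic $0$, and let $X$ and $Y$ be
  smooth and proper Deligne--Mumford stacks over $k$. Write $p$ and $q$
  for the projections from $X\times_k Y$ to $X$ and $Y$. For
  $K\in \Db(X\times_k Y)$, the functor
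  \[
    F=\Phi_K\colon \Db(X)\to\Db(Y),\qquad
    M\mapsto \mathsf{R}q_*(K\ltensor \mathsf{L}p^*M),
  \]
  is fully faithful if and only if the following hold for all
  generalized closed points $(x,\xi)$ and $(x',\xi')$ of $X$.
  \begin{enumerate}[label=\textup{(\alph*)},ref=\alph*]
  \item\label{TI:hom} If $x=x'$, there is an isomorphism of $k$-vector
    spaces
    \[
      \Hom_{X}(\kappa(x,\xi),\kappa(x,\xi'))\simeq
      \Hom_{Y}(F\kappa(x,\xi),F\kappa(x,\xi')).
    \]
  \item\label{TI:van} If $x\neq x'$ or $i\notin[0,\dim_x X]$, then
    \[
      \Hom_{Y}(F\kappa(x,\xi),F\kappa(x',\xi')[i])=0.
    \]
  \end{enumerate}
\end{maintheorem}

Here $\dim_x X$ is the dimension of the connected component containing
$x$. It is written $\dim(X)$ in \cite{HP24}. If $X$ has components of
different dimensions, the bound has to be read componentwise
(Example~\ref{E:dimension}).

For algebraically closed $k$ and projective coarse moduli spaces, the
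result is due to Lim and Polishchuk \cite{LP21}. The proofs in
\cite{Bri99,LP21,HP24} share a plan. One takes a left adjoint $G$ of $F$,
shows that the kernel of $GF$ is a sheaf, and reduces to showing that the
counit $GF\to\id$ is generically invertible. Pareschi \cite[\S3]{Par16}
gives a variant for varieties that studies this kernel through its fibers
at points of $X\times X$, as we do. In each case, the proof is completed
by the generic injectivity of a Kodaira--Spencer map. Bridgeland obtains
this from the Hilbert scheme. Lim and Polishchuk do the same after
trading the generic stabilizer for a Brauer class. Hall and Priver use
the stack of coherent sheaves and deformations of complexes. They also
develop coherent duality for stacks, lift the counit to kernels following
\cite{AL12}, prove that generalized points span, and reduce to an
algebraically closed field.

We keep the plan but finish differently, and need none of these tools.
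The idea is easiest to see when $X$ is a variety with function field $L$.
Extend $F$ to quasicoherent complexes and consider the ring
$B=\End_Y(F(L))$, which contains $L$. Condition \eqref{TI:van} implies
that $B$ is finite-dimensional over $L$ and that commutators with
elements of $L$ act nilpotently on it. Condition \eqref{TI:hom} implies
that $L$ is its own centralizer. If $B\neq L$, these facts produce
$f\in L$ and $b\in B$ with $fb-bf=1$, and taking traces gives
$\dim_L B=0$, which is absurd. For a stack the centralizer is a
semisimple ring, and one replaces $1$ by a nonzero idempotent. This is
the classical argument that the Weyl algebra has no nonzero
finite-dimensional module in characteristic $0$. To our knowledge, its
use here is new even for varieties.

In \S\ref{S:FM} we construct $G$ and describe the counit by a map of
bimodules over an affine chart. In \S\ref{S:points} we record Maschke's
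theorem for residual gerbes, and \S\ref{S:algebra} contains two lemmas of
algebra. Theorem~\ref{T:main} is proved in \S\ref{S:proof}. No result of
\cite{HP24}, and no earlier case of the criterion, is used.

\subsection{Assumptions and conventions}
The field $k$ has characteristic $0$, and products are over $k$. A
\emph{stack} is a separated Deligne--Mumford stack of finite type over
$k$. Its diagonal is finite, so every morphism to it from an affine
scheme is affine. From now on, pullbacks, pushforwards and tensor
products of complexes on stacks are derived. Over rings we distinguish
$\otimes$ from $\ltensor$. We regard $\Db$ as a full subcategory of
$\Dqc$; on a smooth stack it consists of the perfect complexes. We use
the following general facts.
\begin{enumerate}[label=(F\arabic*),ref=F\arabic*]
\item\label{F:conc} Stacks have finite cohomological dimension
  \cite[Thm.~C]{HR15}. Hence pushforward on $\Dqc$ along any morphism of
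  stacks preserves coproducts and satisfies flat base change and the
  projection formula, and the compact objects of $\Dqc$ are the perfect
  complexes \cite[Thm.~2.6, Cor.~4.12, Rem.~4.6]{HR17}.
\item\label{F:gen} For every stack $T$, the category $\Dqc(T)$ is
  compactly generated \cite[Thm.~A]{HR17}.
\item\label{F:brown} Suppose that a triangulated category with
  coproducts has a set of compact objects whose shifts have zero right
  orthogonal. Then no proper localizing subcategory contains this set,
  and every contravariant cohomological functor taking coproducts to
  products is representable \cite[Thm.~3.1, Lem.~3.2]{Nee96}.
\item\label{F:fin} Higher direct images of coherent sheaves along proper
  morphisms of stacks are coherent \cite[Thm.~1.2]{Ols05}.
\item\label{F:gerbe} Every point $x$ of a stack $X$ has a residual gerbe:
  a quasi-affine monomorphism $i_x\colon\Gb_x\to X$ with image $x$, where
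  $\Gb_x$ is an fppf gerbe over a field $k(x)$ \cite[Thm.~B.2]{Ryd11}.
\end{enumerate}
Throughout, $X$, $Y$ and $K$ are as in Theorem~\ref{T:main}, and $F$ also
denotes the functor $\Dqc(X)\to\Dqc(Y)$ given by the same formula. We fix
an \'etale surjection
\[
  a\colon U=\spec A\to X
\]
and identify $A$-modules with quasicoherent sheaves on $U$.

\section{Fourier--Mukai transforms and bimodules}\label{S:FM}
We first construct a left adjoint to $F$. The formula below is familiar
from duality theory (cf.~\cite{BDS16}), and the argument with external
products is that of \cite[\S3.4]{BB03}. We will not need to know anything
further about $\omega$, not even that it is coherent.

\begin{proposition}\label{P:left}
  There exists $\omega\in\Dqc(Y)$ with the following property. Let $T$ be
  a stack, and let $p$ and $q$ be the projections from $T\times Y$ to $T$
  and $Y$. Then $p_\sharp=p_*(-\otimes q^*\omega)$ is left adjoint to
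  $p^*\colon\Dqc(T)\to\Dqc(T\times Y)$ and preserves perfect complexes.
\end{proposition}
\begin{proof}
  The complexes $M\boxtimes E=p^*M\otimes q^*E$, with $M$ and $E$
  perfect, generate $\Dqc(T\times Y)$. Indeed, let $W$ be right
  orthogonal to all of them. By \eqref{F:gen} for $Y$, we have
  $q_*(p^*M^\vee\otimes W)=0$ for all perfect $M$. Let $V\to Y$ be an
  \'etale cover by an affine scheme. By flat base change and
  \eqref{F:gen} for $T$, the pushforward of $W|_{T\times V}$ to $T$ is
  zero. As $T\times V\to T$ is affine, $W=0$.

  By \eqref{F:brown}, the functor $E\mapsto\HH^0(Y,E)^*$ on $\Dqc(Y)$ is
  represented by an object $\omega$. We view the universal element as a
  map $\tau\colon\RG(Y,\omega)\to k$. If $E$ is perfect, then
  $\bigoplus_i\HH^i(Y,E^\vee)$ is finite-dimensional by \eqref{F:conc}
  and \eqref{F:fin}. So the universal property, applied to $E^\vee[i]$,
  says that $\tau$ induces perfect pairings
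  \begin{equation}\label{E:pairing}
    \HH^i(Y,E^\vee)\times\HH^{-i}(Y,E\otimes\omega)\to k.
  \end{equation}
  For $N\in\Dqc(T)$, the map $\tau$ gives
  $p_\sharp p^*N\simeq N\otimes_k\RG(Y,\omega)\to N$, and hence a map
  \[
    \Hom_{T\times Y}(W,p^*N)\to\Hom_T(p_\sharp W,N),
  \]
  natural in $W$ and $N$. For $W=M\boxtimes E$ as above, base change and
  the projection formula identify it with the direct sum of the maps
  \[
    \Hom_T(M[i],N)\otimes_k\HH^i(Y,E^\vee)\to
    \Hom_T(M[i],N)\otimes_k\HH^{-i}(Y,E\otimes\omega)^*
  \]
  given, up to sign, by \eqref{E:pairing}. It is therefore bijective for
  these $W$. Both sides are cohomological in $W$ and take coproducts to
  products, so it is bijective for all $W$ by \eqref{F:brown}. Finally,
  $p_\sharp$ preserves compact objects because its right adjoint
  preserves coproducts.
\end{proof}

\begin{corollary}\label{C:adjoint}
  The functor $F\colon\Dqc(X)\to\Dqc(Y)$ has a left adjoint $G$, and
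  $GF\simeq\Phi_{\mathcal{Q}}$ for a perfect complex $\mathcal{Q}$ on
  $X\times X$.
\end{corollary}
\begin{proof}
  Since $K$ is perfect, $G=p_\sharp(K^\vee\otimes q^*(-))$ is left
  adjoint to $F$. Let $\pi_{ij}$ be the projections from
  $X\times X\times Y$. Flat base change and the projection formula give
  $GF\simeq\Phi_{\mathcal{Q}}$ with
  $\mathcal{Q}=(\pi_{12})_\sharp(\pi_{13}^*K\otimes\pi_{23}^*K^\vee)$.
  This is perfect by Proposition~\ref{P:left} with $T=X\times X$.
\end{proof}

Let $c\colon GF\to\id$ be the counit. We now pass to the chart $U$. Set
\[
  C=A\otimes_kA,\qquad
  Q=\RG(U\times U,(a\times a)^*\mathcal{Q}),\qquad
  P=\Gamma(U\times_XU,\Orb).
\]
Then $Q$ is a perfect complex of $C$-modules, and $P$ is a finite
$C$-module that is flat over each factor $A$. For an $A$-module $M$, we
form $M\ltensor_AQ$ and $M\otimes_AP$ using the first factor of $C$, and
let $A$ act on the result through the second. Flat base change and the
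projection formula give natural isomorphisms
\begin{equation}\label{E:chart}
  a^*GFa_*M\simeq M\ltensor_AQ,\qquad a^*a_*M\simeq M\otimes_AP.
\end{equation}
By adjunction we obtain, naturally in the $A$-modules $M$ and $N$,
\begin{equation}\label{E:hom}
  \Hom_Y(Fa_*M,Fa_*N[i])\simeq\Hom_{\DCAT(A)}(M\ltensor_AQ,N[i]).
\end{equation}
The next lemma is the usual Eilenberg--Watts argument \cite{Wat60}.

\begin{lemma}\label{L:bimodule}
  Suppose that $Q$ is a module, that is, has cohomology only in degree
  $0$. Then there is a $C$-linear map $\varepsilon\colon Q\to P$ such
  that, for all $A$-modules $M$ and $N$, we have
  $\COHO{0}(a^*c_{a_*M})=\id_M\otimes\varepsilon$ and the following
  square commutes:
  \[
    \xymatrix@C+2pc{
      \Hom_X(a_*M,a_*N)\ar[r]^-{F}\ar[d]_{\simeq}
      &\Hom_Y(Fa_*M,Fa_*N)\ar[d]^{\simeq}\\
      \Hom_A(M\otimes_AP,N)\ar[r]^-{(\id_M\otimes\varepsilon)^*}
      &\Hom_A(M\otimes_AQ,N).}
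  \]
\end{lemma}
\begin{proof}
  By \eqref{E:chart}, $\varepsilon_M=\COHO{0}(a^*c_{a_*M})$ is an
  $A$-linear map $M\otimes_AQ\to M\otimes_AP$, natural in $M$. Put
  $\varepsilon=\varepsilon_A$. Naturality for the maps $A\to A$ shows
  that $\varepsilon$ is also linear over the first factor of $C$.
  Naturality for the maps $A\to M$ then gives
  $\varepsilon_M=\id_M\otimes\varepsilon$. The square commutes because
  the adjoint of $F(\phi)$ is $\phi\circ c_{a_*M}$.
\end{proof}

\section{Generalized points}\label{S:points}
We will apply the following standard lemma to both closed and generic
points (cf.~\cite[\S2.2]{LP21} and \cite[\S7]{HP24}).

\begin{lemma}\label{L:points}
  Let $x\in|X|$ and set $L_x=\prod_{u\in a^{-1}(x)}k(u)$.
  \begin{enumerate}
  \item\label{LI:fiber} The fiber $a^{-1}(x)$ is finite, $L_x$ is a
    finite \'etale $k(x)$-algebra, and $U\times_X\Gb_x=\spec L_x$.
  \item\label{LI:closed} A point $u\in a^{-1}(x)$ is closed if and only
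    if $x$ is. In this case $i_x$ is a closed immersion.
  \item\label{LI:maschke} Coherent sheaves on $\Gb_x$ have no higher
    cohomology and are finite direct sums of simple objects.
  \item\label{LI:ss} For $u\in a^{-1}(x)$, the sheaf $a_*k(u)$ is a
    finite direct sum of sheaves $\kappa(x,\xi)$. The ring
    $\End_X(a_*L_x)$ is semisimple.
  \end{enumerate}
\end{lemma}
\begin{proof}
  After a finite extension of $k(x)$, the gerbe $\Gb_x$ becomes the
  classifying stack of a finite group. In particular, it is \'etale over
  $k(x)$ with finite diagonal. By \eqref{F:gerbe}, $V=U\times_X\Gb_x$ is
  then a quasicompact \'etale $k(x)$-scheme, so it is finite over $k(x)$
  and over $\Gb_x$. Since $V\to U$ is a monomorphism with image
  $a^{-1}(x)$, we get \eqref{LI:fiber}.

  If $u$ is closed, then $\spec k(u)$ is finite over $k$, hence over $X$,
  so $x$ is closed. If $x$ is closed, then the finite closed set
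  $a^{-1}(x)$ consists of closed points, and $V\to U$ is a closed
  immersion. This proves \eqref{LI:closed}.

  Coherent sheaves on $\Gb_x$ are locally free and have no higher
  cohomology, as this holds on the classifying stack of a finite group in
  characteristic $0$. So every extension of coherent sheaves splits, and
  \eqref{LI:maschke} follows by induction on the rank.

  By \eqref{LI:fiber}, $i_x$ is an affine monomorphism. Affine base
  change along $i_x$ itself shows that
  $(i_x)_*\colon\QCOH(\Gb_x)\to\QCOH(X)$ is fully faithful. As
  $V\to\Gb_x$ is finite, $a_*k(u)$ and $a_*L_x$ are pushforwards of
  coherent sheaves on $\Gb_x$. Now \eqref{LI:ss} follows from
  \eqref{LI:maschke} and Schur's lemma.
\end{proof}

\section{Depth and commutators}\label{S:algebra}
The first lemma is a well-known form of the acyclicity lemma of Peskine
and Szpiro \cite{PS73}.

\begin{lemma}\label{L:depth}
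  Let $R$ be a regular local ring, and let $D$ be a complex of finite
  free $R$-modules in degrees $[-d,0]$. Suppose that every prime in the
  support of the cohomology of $D$ has height at least $d$. Then
  $\COHO{i}(D)=0$ for $i\neq0$, and every associated prime of
  $\COHO{0}(D)$ has height $d$.
\end{lemma}
\begin{proof}
  We may assume that $D$ is not acyclic. Let $j\leq0$ be minimal with
  $\COHO{j}(D)\neq0$, and let $\mathfrak{p}$ be any associated prime of
  $\COHO{j}(D)$. Let $h\geq d$ be its height and $l$ its residue field.
  Then
  \[
    \Ext^{j}_{R_\mathfrak{p}}(l,D_\mathfrak{p})
    =\Hom_{R_\mathfrak{p}}(l,\COHO{j}(D)_\mathfrak{p})\neq0.
  \]
  On the other hand, $\Ext^i_{R_\mathfrak{p}}(l,R_\mathfrak{p})=0$ for
  $i<h$, so $\Ext^i_{R_\mathfrak{p}}(l,D_\mathfrak{p})=0$ for $i<h-d$.
  Thus $0\geq j\geq h-d\geq0$, and so $j=0$ and $h=d$.
\end{proof}

The second lemma takes the place of the Kodaira--Spencer argument. We
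write $[f,b]=fb-bf$.

\begin{lemma}\label{L:trace}
  Let $Z$ be a finite product of fields of characteristic $0$. Let
  $Z\to B$ be a ring homomorphism making $B$ a finitely generated left
  $Z$-module. Suppose that
  \begin{enumerate}
  \item\label{LI:nil} for some $n$, we have
    $[f_1,[f_2,\dots,[f_n,b]\dots]]=0$ for all $f_i\in Z$ and $b\in B$;
    and
  \item\label{LI:cent} the centralizer $B_0$ of $Z$ in $B$ is a
    semisimple ring.
  \end{enumerate}
  Then $B=B_0$.
\end{lemma}
\begin{proof}
  Suppose that $b\in B\setminus B_0$. If $[f,b]\notin B_0$ for some
  $f\in Z$, replace $b$ by $[f,b]$. By \eqref{LI:nil} this process stops,
  so we may assume that $[Z,b]\subseteq B_0$. Choose $f\in Z$ with
  $[f,b]\neq0$. By \eqref{LI:cent}, the right ideal $[f,b]B_0$ of $B_0$
  contains a nonzero idempotent $e=[f,b]b_0$, where $b_0\in B_0$. Since
  $b_0$ commutes with $f$,
  \[
    e=[f,bb_0].
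  \]
  Right multiplications are endomorphisms of the finite projective left
  $Z$-module $B$. So right multiplication by $e$ is a commutator of such
  endomorphisms, and has trace $0$. It is also a projection onto $Be$, so
  its trace in each factor of $Z$ is the dimension of the corresponding
  factor of $Be$. In characteristic $0$ this forces $Be=0$, a
  contradiction.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}
Suppose that $F$ is fully faithful. Then \eqref{TI:hom} is clear, and
\eqref{TI:van} may be checked on $X$. Pulling back to the smooth scheme
$U$ shows that the sheaves
$\mathcal{E}xt^i(\kappa(x,\xi),\kappa(x',\xi'))$ vanish if $x\neq x'$ or
$i\notin[0,\dim_xX]$. For all $i$ they have finite filtrations whose
quotients are coherent sheaves on $\Gb_x$, so they have no higher
cohomology (Lemma~\ref{L:points}). This gives \eqref{TI:van}.

Conversely, assume \eqref{TI:hom} and \eqref{TI:van}. Then $F$ itself
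induces an isomorphism between the two spaces in \eqref{TI:hom}. Indeed,
if $\xi\not\simeq\xi'$, both are zero. If $\xi=\xi'$, then $F$ gives a
homomorphism from a finite-dimensional division algebra over $k$ to a
$k$-algebra of the same dimension, and this must be bijective.

Let $L$ be the total ring of fractions of $A$, and set $S=L\otimes_kL$.
This is a localization of $C$, and so is noetherian. A subscript $S$
denotes $-\otimes_CS$. If $u$ and $w$ are closed points of $U$, then
\begin{equation}\label{E:residue}
  k(u)\otimes_kk(w)=\prod_z k(z),
\end{equation}
where $z$ runs over the finitely many points of $U\times U$ above
$(u,w)$. Every closed point of $U\times U$ arises in this way.

\subsection*{Step 1: $Q$ is a module, and $Q\to Q_S$ is injective}
By \eqref{E:hom} and \eqref{E:residue}, for closed points $u,w\in U$ we
have
\[
  \Hom_Y(Fa_*k(u),Fa_*k(w)[i])\simeq
  \bigoplus_z\Hom_{k(w)}\bigl(\COHO{-i}(Q\ltensor_Ck(z)),k(w)\bigr).
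\]
Let $z$ be a closed point of $\Supp Q$, lying above $(u,w)$, and put
$d=\dim_{a(u)}X$. By Lemma~\ref{L:points} and \eqref{TI:van}, we have
$a(u)=a(w)$, and $Q\ltensor_Ck(z)$ has cohomology only in degrees
$[-d,0]$. So the minimal free complex representing $Q_z$ lies in these
degrees, and the component of $U\times U$ through $z$ is smooth of
dimension $2d$.

Since $a$ has finite fibers, it also follows that $\Supp Q$ has finite
fibers over the closed points of either factor $U$. Hence an irreducible
closed subset of $\Supp Q$ has the same dimension as the closure of its
image in either factor. Those passing through $z$ therefore have
dimension at most $d$, and codimension at least $d$.

Now apply Lemma~\ref{L:depth} to $Q_z$, for every such $z$. We find that
$Q$ is a module, and that each associated point of $Q$ specializing to
$z$ has $d$-dimensional closure. By the previous paragraph, every
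associated point maps to a generic point of $U$ under both projections.
So $s\otimes t$ is a nonzerodivisor on $Q$ whenever $s$ and $t$ are
nonzerodivisors in $A$. That is, $Q\to Q_S$ is injective.

\subsection*{Step 2: $\varepsilon$ is surjective, and bijective on all
  fibers}
By Step 1, Lemma~\ref{L:bimodule} provides $\varepsilon\colon Q\to P$.
Take $M=k(u)$ and $N=k(w)$ in that lemma, with $u$ and $w$ closed. By
Lemma~\ref{L:points}\eqref{LI:ss}, the top row of the square is
bijective: use \eqref{TI:hom} if $a(u)=a(w)$, and \eqref{TI:van}
otherwise. The bottom row is the $k(w)$-linear dual of
$\bigoplus_z\varepsilon\otimes_Ck(z)$. Thus $\varepsilon\otimes_Ck(z)$ is
bijective for all closed $z$, and $\varepsilon$ is surjective by
Nakayama's lemma.

For each $m$, the loci where the fibers of $Q$ and of $P$ have dimension
at least $m$ are closed in $U\times U$. They have the same closed points,
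so they are equal. Hence the surjection $\varepsilon\otimes_Ck(z)$ is
bijective for \emph{every} $z\in U\times U$. In particular,
$\Supp Q=\Supp P$.

\subsection*{Step 3: $\varepsilon$ is an isomorphism}
By Steps 1 and 2, it suffices to show that $\varepsilon_S$ is injective.
Let $\eta$ run over the generic points of $X$, and set
$Z=\prod_\eta k(\eta)$. By Lemma~\ref{L:points}, $L=\prod_\eta L_\eta$ is
finite \'etale over $Z$, and
$\End_X(a_*L)=\prod_\eta\End_X(a_*L_\eta)$ is semisimple. Let
$I\subseteq S$ be the ideal generated by the elements
\[
  \delta_f=1\otimes f-f\otimes1,\qquad f\in Z.
\]
The two maps from
\[
  \spec P_S=\spec L\times_X\spec L
  =\coprod_\eta\spec L_\eta\times_{\Gb_\eta}\spec L_\eta
\]
to $\spec Z$ agree, so $IP_S=0$. Also, $S/I=L\otimes_ZL$ is a finite
product of fields, and each of them is a residue field of $C$. So Step 2
shows that $Q_S/IQ_S\to P_S$ is bijective and that $Q_S$ is supported on
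$V(I)$. Therefore
\begin{equation}\label{E:kernel}
  \ker\varepsilon_S=IQ_S,\qquad I^nQ_S=0\quad\text{for some $n$.}
\end{equation}
Regard $S$-modules as $L$-modules through the second factor. Each
$I^jQ_S/I^{j+1}Q_S$ is a finite module over $L\otimes_ZL$, so $Q_S$ is a
finite $L$-module.

Now consider the ring
\[
  B=\End_Y(Fa_*L).
\]
The action of $Z$ on $L$ gives a ring homomorphism $Z\to B$. By
\eqref{E:hom}, we may identify $B$ with
$\Hom_A(L\otimes_AQ,L)=\Hom_L(Q_S,L)$. Naturality in $N$ and in $M$ says
that, for $f\in Z$, $b\in B$ and $y\in Q_S$,
\[
  (fb)(y)=b((1\otimes f)y),\qquad (bf)(y)=b((f\otimes1)y).
\]
So $B$ is a finitely generated left $Z$-module, and
$[f,b](y)=b(\delta_fy)$. By \eqref{E:kernel}, all $n$-fold commutators
with elements of $Z$ vanish, and the centralizer $B_0$ of $Z$ consists of
the functionals that kill $\ker\varepsilon_S$. As $\varepsilon$ is
surjective, Lemma~\ref{L:bimodule} with $M=N=L$ shows that the ring
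homomorphism $F\colon\End_X(a_*L)\to B$ is injective with image $B_0$.
Hence $B_0$ is semisimple.

Lemma~\ref{L:trace} now gives $B=B_0$. That is, every $L$-linear
functional on $Q_S$ kills $\ker\varepsilon_S$. Since $L$ is a finite
product of fields, $\ker\varepsilon_S=0$.

\subsection*{Step 4: the counit is an isomorphism}
By Step 3, $Q\simeq P$ is flat over $A$. By \eqref{E:chart} and
Lemma~\ref{L:bimodule}, $a^*c_{a_*M}$ is then invertible for every
$A$-module $M$. Hence so is $c_{a_*M}$.

We show by induction on $i$ that $\COHO{i}(c_E)$ is invertible for all
$E\in\QCOH(X)$. For $i\ll0$, independently of $E$, its source and target
are zero, because $GF\simeq\Phi_{\mathcal{Q}}$ with $\mathcal{Q}$
perfect. Assume the claim for $i-1$, and form the exact sequence
\[
  0\to E\to a_*a^*E\to E'\to0.
\]
The counit gives a morphism between the long exact cohomology sequences
for $GF$ and for $\id$. It is invertible on all terms coming from
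$a_*a^*E$, and on all terms of degree $i-1$. By the four lemma,
$\COHO{i}(c_E)$ is injective. This holds for every $E$, and so for $E'$.
The five lemma now shows that $\COHO{i}(c_E)$ is bijective.

Thus $c$ is invertible on quasicoherent sheaves and, by truncation, on
$\Db(X)$. For $M,N\in\Db(X)$, the composite
\[
  \Hom_X(M,N)\xrightarrow{\ F\ }\Hom_Y(FM,FN)\simeq\Hom_X(GFM,N)
\]
is precomposition with $c_M$. So $F$ is fully faithful. \qed

\medskip
We end with two examples concerning the hypotheses.

\begin{example}\label{E:dimension}
  The number $\dim_xX$ in \eqref{TI:van} cannot be replaced by the
  largest dimension of a component. Let $F$ be pushforward along a closed
  immersion
  $\spec k\amalg\mathbf{P}^1\to\mathbf{P}^1\amalg\mathbf{P}^1$. Then
  \eqref{TI:hom} holds, and \eqref{TI:van} holds with the interval
  $[0,1]$ at every point. But the skyscraper at the isolated point has no
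  self-extensions, while its image does.
\end{example}

\begin{example}
  The criterion is known to fail in characteristic $\ell>0$
  \cite[Rem.~1.25]{HLS07}, and the failure is visible in
  Lemma~\ref{L:trace}. Over an algebraically closed field $k$ of
  characteristic $\ell$, pushforward along
  $\mathbf{P}^1\to\mathbf{P}^1$, $t\mapsto t^\ell$, satisfies
  \eqref{TI:hom} and \eqref{TI:van} but is not fully faithful. Here
  $Z=k(t)$, and the endomorphism ring of the image of the generic point
  is $B=\End_{k(t^\ell)}(k(t))$. It contains the commutator $[d/dt,t]=1$,
  whose trace is $\dim_ZB=\ell$, which is zero in $k$.
\end{example}

\end{document}
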